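# Mixtures of two ferromagnetic interactions: the optimal period and exact attainment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides, and Braides and Kreutz, determined the closure of the set of surface tensions of periodic mixtures of two ferromagnetic interactions. We strengthen this in three ways. In the plane, mixtures of period $T$ approximate the whole closure with error of order $T^{-1/2}$, and this order is optimal. Strictly below the upper bound, we characterize the planar surface tensions attained exactly by one periodic mixture with prescribed volume fractions. In every dimension $d\ge2$ and for every finite range, each admissible norm strictly below the upper bound is attained exactly by a stationary ergodic mixture with prescribed volume fractions.

## 1. Introduction

### Setting

Fix $0<\alpha<\beta$ and put $\kappa=\beta-\alpha$. Interfaces of a planar nearest-neighbour Ising system are paths in the dual lattice. We therefore define a *mixture* as a function $w$ from the edges of $\mathbb Z^2$ to $\{\alpha,\beta\}$, and write $d_w$ for its path metric. If $w$ is $T$-periodic, set
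$$\|x\|_w=\lim_{n\to\infty} n^{-1}d_w(0,\lfloor nx\rfloor).$$
The homogenized surface tension of [1] is $\varphi(\nu)=\|\nu^\perp\|_w$. We state the planar results for $\|\cdot\|_w$.

Let $\theta_i(w)$ be the proportion of $\beta$-edges among the edges parallel to $e_i$, and let $\theta(w)=(\theta_1(w)+\theta_2(w))/2$. For $c=(c_1,c_2)$ write $|x|_c=c_1|x_1|+c_2|x_2|$. Let $H(\theta)$ be the set of norms $N$ such that
$$\alpha|x|_1\le N(x)\le |x|_c\quad\text{for some }c\in[\alpha,\beta]^2\text{ with }c_1+c_2=2(\alpha+\kappa\theta).$$

In the general model of [3], $V\subset\mathbb Z^d\setminus\{0\}$ is finite and contains $e_1,\dots,e_d$. The bond $(x,\xi)$, $\xi\in V$, joins $x$ to $x+\xi$ and has weight $w(x,\xi)\in\{\alpha_\xi,\beta_\xi\}$, where $0<\alpha_\xi<\beta_\xi$. For a unit vector $\nu$ put
$$m_R(w,\nu)=\frac1{\omega_{d-1}R^{d-1}}\min_u\sum w(x,\xi)\,|u(x+\xi)-u(x)|.$$
Here $\omega_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$, the sum is over bonds with an endpoint in the ball $B_R$, and $u:\mathbb Z^d\to\{0,1\}$ equals $1_{\{x\cdot\nu>0\}}$ outside $B_R$. The surface tension is $\lim_{R\to\infty}m_R$. Write $\psi_q(\nu)=\sum_\xi q_\xi|\nu\cdot\xi|$.

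### Previous results

The main theorem of Braides [1], published in [2], says that $H(\theta)$ is the set of limits of norms $\|\cdot\|_{w_k}$ with $w_k$ periodic and $\theta(w_k)\to\theta$. Braides and Kreutz [3] extended it to the general model and proved a localization principle. There the bounds are $\psi_\alpha\le\varphi\le\psi_c$, with $c_\xi$ the mean weight of the bonds $(x,\xi)$.

These results describe a closure and give no estimate of the period. The surface tensions they realize exactly by one periodic mixture have the special form $\psi_q$. Chambolle and Kreutz [4] proved that periodic finite-range systems have polyhedral Wulff shapes, so the closure is strictly larger than the attained set.

Exact realization results are known when the values and proportions of the coefficients are not prescribed. See Häggström–Meester [5] for stationary first-passage percolation, and Babenko–Balacheff [6] and Jing–Tran–Yu [7] for continuum metrics. Pach and Tardos [8] approximate the Euclidean distance by a square grid with two edge lengths.

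### New results

Define
$$\operatorname{err}(w;N,\theta)=\max_{|x|_1=1}\big|\|x\|_w-N(x)\big|+|\theta(w)-\theta|,$$
$$E_T(\theta)=\sup_{N\in H(\theta)}\ \min_{w\ T\text{-periodic}}\operatorname{err}(w;N,\theta).$$

**Theorem 1 (optimal period).** There is $C=C(\alpha,\beta)$ such that $E_T(\theta)\le CT^{-1/2}$ for all $T\ge1$ and $\theta\in[0,1]$. For every $\theta\in(0,1]$,
$$\liminf_{T\to\infty}T^{1/2}E_T(\theta)>0.$$

**Theorem 2 (exact periodic attainment).** Let $\theta_1,\theta_2\in(0,1)$ be rational, and let $N$ be a norm on $\mathbb R^2$ with $N(e_i)<\alpha+\kappa\theta_i$ for $i=1,2$. The following are equivalent.

1. There is a periodic mixture $w$ with $\|\cdot\|_w=N$ and $\theta_i(w)=\theta_i$ for $i=1,2$.
2. The unit ball of $N$ is a polygon, and each of its vertices has the form
$$\frac{z}{m\alpha+n\beta},\qquad z\in\mathbb Z^2,\quad m,n\in\mathbb Z_{\ge0},\quad m+n\ge|z|_1 .$$

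If $\alpha$ and $\beta$ are rational, condition 2 says exactly that $N\ge\alpha|\cdot|_1$ and that the unit ball is a rational polygon. The hypothesis $N(e_i)<\alpha+\kappa\theta_i$ cannot be weakened to $\le$; see Remark 5.

**Theorem 3 (exact ergodic attainment).** In the general model with $d\ge2$, let $\theta_\xi\in(0,1)$ and $c_\xi=\alpha_\xi+\theta_\xi(\beta_\xi-\alpha_\xi)$. Let $\varphi$ be any norm with $\psi_\alpha\le\varphi<\psi_c$ on the unit sphere. There is a stationary ergodic mixture with $\mathbb P(w(x,\xi)=\beta_\xi)=\theta_\xi$ such that, almost surely, $m_R(w,\nu)\to\varphi(\nu)$ for every unit vector $\nu$.

Laying cheap lines or planes in an expensive background is an idea that goes back to Hedlund [9] and is used in [1–3, 5–8]. The main new work concerns their crossings. Theorem 1 needs a uniform estimate of the shortcuts they create, and Theorem 2 needs crossings that create none. We do not classify exact attainment on the upper bound itself.

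## 2. Planar preliminaries

A curve or path is *monotone* if both its coordinates are monotone. We write $\Delta(\pi)$ for the displacement of a path $\pi$ and $w(\pi)$ for its cost. For a cycle on the torus $\mathbb Z^2/T\mathbb Z^2$, $\Delta$ is the displacement of a lift. To *round* a curve means to take the lattice path traced by the integer parts of its coordinates, ordering simultaneous jumps by a fixed rule.

The following lemma is standard.

**Lemma 4.** Let $w$ be $T$-periodic, with $T\ge3$.

(a) The unit ball of $\|\cdot\|_w$ is the convex hull of the points $\Delta(\gamma)/w(\gamma)$, where $\gamma$ ranges over the simple cycles of the torus.

(b) If $p\cdot x\le\|x\|_w$ for all $x$, there is $u:\mathbb Z^2\to\mathbb R$ such that $u(x)-p\cdot x$ is $T$-periodic and $|u(x)-u(y)|\le w(xy)$ on every edge.

*Proof.* Repeating a cycle gives $\|\Delta(\gamma)\|_w\le w(\gamma)$. Conversely, every path on the torus decomposes into simple cycles, back-and-forth steps, and fewer than $T^2$ remaining steps. This proves (a).

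For (b), the directed lengths $w(xy)-p\cdot(y-x)$ have no negative cycle on the torus. Take the associated distance from a fixed vertex and add $p\cdot x$. ∎

For $c\in[\alpha,\beta]^2$ let $A_i(k)=\alpha k+\kappa\lfloor k(c_i-\alpha)/\kappa\rfloor$. The *laminate* $w^c$ gives the edge from $x$ to $x+e_i$ the weight $A_i(x_i+1)-A_i(x_i)$. If both numbers $T(c_i-\alpha)/\kappa$ are integers, it is $T$-periodic and $\theta_i(w^c)=(c_i-\alpha)/\kappa$. Its monotone paths are geodesics, and
$$\big|d_{w^c}(x,y)-|y-x|_c\big|\le2\kappa.\tag{1}$$

In Sections 3 and 4, constants depend only on $\alpha$ and $\beta$.

## 3. The lower bound in Theorem 1

Let $c=\alpha+\kappa\theta>\alpha$ and $s_0=(c-\alpha)/(c+\alpha)$. For $0<s\le s_0$ put
$$N_s(x)=c(1-s)|x_1|+c|x_2+sx_1|.$$
Then $\alpha|x|_1\le N_s(x)\le c|x|_1$, so $N_s\in H(\theta)$. Also $N_s(x)\ge c(x_1+x_2)$.

Let $w$ be $T$-periodic with $T\ge3$. Put $\varepsilon=\operatorname{err}(w;N_s,\theta)$ and $\eta=\varepsilon/\alpha$. We may assume $\eta\le1/2$. Then
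$$(1-\eta)N_s\le\|\cdot\|_w\le(1+\eta)N_s.$$
Apply Lemma 4(b) with $p=(1-\eta)(c,c)$. For the edge $e$ from $x$ to $x+e_i$ set $\delta_e=w(e)-u(x+e_i)+u(x)\ge0$. Summing over the torus gives
$$\sum_e\delta_e=2T^2\big(\alpha+\kappa\theta(w)-(1-\eta)c\big)\le C\varepsilon T^2.\tag{2}$$

Choose a vertex of the unit ball of $\|\cdot\|_w$ that maximizes $x_1$. It comes from a simple cycle $\gamma$ with $\Delta(\gamma)=T(a,-b)$, where $a\ge1$ and $b$ are integers. By maximality,
$$(1-\eta)N_s(1,-b/a)\le\frac{w(\gamma)}{Ta}\le\|(1,-s)\|_w\le(1+\eta)c(1-s).\tag{3}$$
In particular $|s-b/a|\le4\eta$.

On each step of $\gamma$, the weight minus the increment of $u$ is nonnegative. On a downward step along $e$ it equals $2w(e)-\delta_e$. There are at least $Tb$ downward steps, and they use distinct edges of the torus. Hence (2) gives
$$w(\gamma)-Tp\cdot(a,-b)\ge2\alpha Tb-C\varepsilon T^2.$$
Divide by $Ta$, and use (3) and $|s-b/a|\le4\eta$. We obtain
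$$s\le C\varepsilon\,(1+T/a).\tag{4}$$

Fix an integer $k>1/s_0$, and for large $T$ take $s=1/k+T^{-1/2}$. If $4\eta\ge T^{-1/2}$, we are done. Otherwise $0<|b/a-1/k|<2T^{-1/2}$, which forces $a>\sqrt T/(2k)$. Then (4) gives $1/k\le C\varepsilon(1+2k\sqrt T)$, as required. ∎

**Remark 5.** By (4), $\varepsilon\ne0$. Thus no periodic mixture of volume fraction $\theta$ has norm $N_s$, although the unit ball of $N_s$ is a rational parallelogram when $\alpha,\beta,\theta,s$ are rational.

## 4. The upper bound in Theorem 1

Fix $N\in H(\theta)$. We may assume that $T$ exceeds a large constant. Put $\varepsilon=\alpha/\lceil\sqrt T\rceil$.

### Step 1. A lattice polygon

The dual ball $K=\{p:p\cdot x\le N(x)\text{ for all }x\}$ lies between $[-\alpha,\alpha]^2$ and $[-\beta,\beta]^2$. Let $P=\operatorname{conv}(K\cap\varepsilon\mathbb Z^2)$, and let $M$ be its support function. Then $[-\alpha,\alpha]^2\subset P$. Since $(1-\varepsilon/\alpha)K+[-\varepsilon,\varepsilon]^2\subset K$, we also have $(1-\varepsilon/\alpha)K\subset P\subset K$. It therefore suffices to approximate $M$.

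Let $\pm z_1,\dots,\pm z_J$ be the primitive integer normals to those sides of $P$ that are not parallel to an axis. The side with normal $z_j$ has $\ell^1$-length at least $\varepsilon|z_j|_1$. Moreover, $J$ distinct nonzero integer vectors have total length at least $J^{3/2}/C$. This gives the classical estimates
$$\sum_j|z_j|_1\le C/\varepsilon,\qquad J\le C\varepsilon^{-2/3}.\tag{5}$$

Put $h_i=M(e_i)$ and $B=[-h_1,h_1]\times[-h_2,h_2]$. The *type* of $j$ is the sign of the product of the coordinates of $z_j$. For $\sigma=\pm1$ let
$$\eta_\sigma=h_1+h_2-M(1,\sigma),\qquad Q_\sigma=\operatorname{conv}\big(P\cup\{\pm(h_1,\sigma h_2)\}\big)\subset B.$$
Let $n_j=z_j^\perp/|z_j|_1$. Let $\lambda_j$ be the $\ell^1$-length of the chord $B\cap\{p\cdot z_j=M(z_j)\}$.

**Lemma 6.** Suppose $j$ has type $\sigma$.

(i) $\lambda_j\ge\max(\eta_\sigma,\varepsilon|z_j|_1)$ and $|z_j|_h-M(z_j)\le\eta_\sigma|z_j|_1$.

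(ii) For each $p\in P$, one of the points $p\pm\lambda_jn_j/2$ lies in $Q_\sigma$.

(iii) If $k$ has type $-\sigma$ and $q\in Q_\sigma$, then $|q\cdot z_k|\le M(z_k)$.

*Proof.* By symmetry let $z_j=(a,b)$ with $a,b>0$. Choose $p',p''\in P$ with $p'_1=h_1$ and $p''_2=h_2$. The chord joins a point of $[p',h]$ to a point of $[p'',h]$, so it lies in $Q_+$. Its length is $g/a+g/b$, where
$$g=|z_j|_h-M(z_j)=\min_{p\in P}z_j\cdot(h-p).$$
Since $\eta_+=\min_{p\in P}(1,1)\cdot(h-p)$, we have $\min(a,b)\eta_+\le g\le(a+b)\eta_+$. The chord also contains a side of $P$. This proves (i).

The set $Q_+$ contains the convex hull of the chord and its negative. Its section through $p$ in direction $n_j$ therefore has length at least $\lambda_j$, which proves (ii).

For (iii), write $z_k=(a',-b')$ with $a',b'>0$, and observe that $p''\cdot z_k\le h\cdot z_k\le p'\cdot z_k$. ∎

### Step 2. Roads

Round $h_i$ up to $h_i'\in\alpha+\kappa T^{-1}\mathbb Z$. The background is the laminate $w^0=w^{h'}$.

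For each $j$ take the family of lines $o_j+\mathbb Rz_j+T\mathbb Z^2$, with offsets $o_j$ chosen in Step 3. For a line $\ell$ of this family let $f_\ell(x)=n_j\cdot(x-o)$, where $o\in\ell$. The functions of neighbouring lines in the family differ by $T/|z_j|_1$, and one lattice step changes $f_\ell$ by at most $1$. Rounding $\ell$ gives a monotone path $S_\ell$, called its *road*, on which $|f_\ell|\le1$.

One period of this road has $T|z_j|_1$ edges. Of these, $b_j=T(|z_j|_{h'}-\alpha|z_j|_1)/\kappa$ have background weight $\beta$. Put
$$D_j=\lfloor T(|z_j|_{h'}-M(z_j))/\kappa\rfloor\le b_j,\qquad \rho_j=\frac{D_j}{T|z_j|_1}.$$
Number the $\beta$-edges along the road, and *mark* the $i$-th one when $\lfloor iD_j/b_j\rfloor$ jumps. Do this $T$-periodically over the family. By (1), any $k$ consecutive edges of the road carry $\rho_jk+O(1)$ marks. By Lemma 6(i),
$$\rho_j\le\eta_\sigma/\kappa+1/T\le C\lambda_k\quad\text{whenever $j$ and $k$ both have type }\sigma.\tag{6}$$

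**Lemma 7.** There is a constant $C_0\ge1$ with the following property. Let $q\in B$. Every path $\pi$ has background cost at least $q\cdot\Delta(\pi)-C_0$. If also $|q\cdot z_j|\le M(z_j)$, this remains true after any set of marked edges of one road of family $j$ is lowered to $\alpha$.

*Proof.* The first assertion follows from (1).

For the second, we first show that the road remains a geodesic. Let $\sigma$ be its type. The function $A_1(x_1)+\sigma A_2(x_2)$ is strictly monotone along the road, and it maps each lattice edge to an interval whose length is the background weight. Give $\mathbb R$ density $\alpha/\beta$ on the intervals of the lowered edges and density $1$ elsewhere. Every edge weighs at least the mass of its interval, with equality on the road. So the road is a geodesic.

A stretch of $k$ edges of the road has displacement $\pm kz_j/|z_j|_1+O(1)$ and cost at least $kM(z_j)/|z_j|_1-C$. Now split $\pi$ at its first and last visits to the road, and use the first assertion on the two outer parts. ∎

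### Step 3. Separating the roads

Set $\Lambda=48C_0$, $r=\Lambda/\alpha$ and $R_j=\max(r,2\Lambda/\lambda_j)$. A line $\ell$ of family $j$ has a *narrow strip* $\{|f_\ell|\le r+2\}$ and a *wide strip* $\{|f_\ell|\le R_j+2\}$. By (5) and Lemma 6(i),
$$(2R_j+4)|z_j|_1/T\le C\varepsilon.$$
Hence the wide strips of one family are disjoint and cover a fraction at most $C\varepsilon$ of the plane.

Choose the offsets independently and uniformly in $[0,T)^2$. A given vertex lies in at least 13 wide strips with probability at most $(C\varepsilon J)^{13}\le C\varepsilon^{13/3}$. The torus has at most $C\varepsilon^{-4}$ vertices. For large $T$ we can thus fix offsets such that
$$\text{every vertex lies in at most 12 wide strips.}\tag{7}$$

Call a marked edge of $S_\ell$ *active* if its endpoints avoid

- the narrow strips of all other lines, and
- the wide strips of all other lines of the same type.

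An active edge lies on only one road. Let $w^1$ be the background with all active edges lowered to $\alpha$.

We count the inactive marks on one period of a road of family $j$. Consider the strips of half-width $R+2$ of a family $k\ne j$, enlarged by $1$ to allow for rounding. They meet one period of the line in at most $|\det(z_j,z_k)|+1$ intervals, of total $\ell^1$-length at most $(2R+6)|z_j|_1|z_k|_1$. So they deactivate at most $C(1+\rho_jR)|z_j|_1|z_k|_1$ marks.

For the strips in the definition of activity we have $\rho_jR\le C$, by (6) and $\rho_j\le1$. Summing over $k$ and using (5), one period of the road costs at most $TM(z_j)+C|z_j|_1/\varepsilon$. The coordinate axes give $\|e_i\|_{w^1}\le h_i'$. Every vertex of the unit ball of $M$ is a multiple of some $z_j$ or $e_i$. Therefore
$$\|\cdot\|_{w^1}\le(1+C\varepsilon)M.\tag{8}$$

### Step 4. Controlling shortcuts

A path may gain a constant each time it changes road. We show that returning to a road already used pays for these gains.

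Fix $p\in P$. Assume $p_1p_2\ge0$; otherwise exchange the two types below. Let $\pi$ be a path with $|\pi|$ steps. By (5), the number $F$ of roads it meets satisfies
$$F\le\sum_j\Big(1+\frac{(|\pi|+2)|z_j|_1}{T}\Big)\le J+C\varepsilon(|\pi|+2).\tag{9}$$

List in order the lines of the active edges traversed by $\pi$, merging consecutive repetitions. Let $L$ be the length of the list. A *return* to a line of type $-$ is a pair of successive occurrences of that line. A *return* to a line of type $+$ is a pair of successive occurrences with another line of type $+$ between them. Let $m$ be the total number of returns.

Each entry of type $-$ is a first occurrence or ends a return. The same holds for each entry of type $+$ that does not immediately follow an entry of type $-$. Hence
$$L\le2(F+m).\tag{10}$$

To a return to a line $\ell$ of family $j$ we associate a vector $\tau$ and a strip.

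- For type $-$, use the narrow strip, and choose $\tau=\pm\alpha n_j$ with $p+\tau\in B$. This is possible because the coordinates of $n_j$ have the same sign, $p_1p_2\ge0$, and $h_i\ge\alpha$.
- For type $+$, use the wide strip, and choose $\tau=\pm\lambda_jn_j/2$ with $p+\tau\in Q_+$, by Lemma 6(ii).

Between the two occurrences, $\pi$ starts on $S_\ell$, leaves the chosen strip and comes back to $S_\ell$, without using an active edge of $\ell$. If the strip has half-width $R+2$, this part of $\pi$ contains a subpath inside the strip on which $f_\ell$ increases by at least $R$, and another on which it decreases by at least $R$. One of the two, which we call $I$, satisfies
$$\tau_I\cdot\Delta(I)\ge\Lambda,\qquad\text{where }\tau_I=\tau.$$

For type $-$, the subpath $I$ contains no active edge. For type $+$, it contains no active edge of type $+$. Subpaths belonging to the same line share no step of $\pi$. By (7), each step therefore belongs to at most 12 of the subpaths $I$.

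Cut $\pi$ into at most $L+2m+1$ pieces, so that each piece uses active edges of at most one line and each $I$ is a union of pieces. For a piece $\gamma$ put
$$q_\gamma=p+\frac1{12}\sum_{I\supset\gamma}\tau_I.$$
This is a convex combination of $p$ and the points $p+\tau_I$, so $q_\gamma\in B$. If $\gamma$ contains an active edge of type $+$, then $q_\gamma=p$. If it contains one of type $-$, then $q_\gamma\in Q_+$.

By Lemma 6(iii), Lemma 7 applies to every piece with $q=q_\gamma$. Summing and using (10),
$$w^1(\pi)\ge p\cdot\Delta(\pi)+\frac{\Lambda m}{12}-C_0(2F+4m+1)=p\cdot\Delta(\pi)-C_0(2F+1).$$
Use (9) and $|\pi|\le w^1(\pi)/\alpha$, and pass to long paths. Since $p\in P$ was arbitrary,
$$(1+C\varepsilon)\|\cdot\|_{w^1}\ge M.\tag{11}$$

### Step 5. The volume fraction

Since $h_i\le N(e_i)$, we have $\theta(w^1)\le\theta+1/T$. By (5), the roads and the two axes occupy at most $C\varepsilon T^2$ edges of the torus. Raise other $\alpha$-edges of the torus to $\beta$, one at a time, until $|\theta(w)-\theta|\le C\varepsilon$. This preserves (8) and (11), and completes the proof of Theorem 1. ∎

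## 5. Proof of Theorem 2

Lemma 4(a) shows that 1 implies 2. Assume 2. Then $N\ge\alpha|\cdot|_1$. Put $h_i=N(e_i)$ and $c_i=\alpha+\kappa\theta_i$. Throughout this section $p$ ranges over the finitely many vertices of the dual ball, so $|p_i|\le h_i<c_i<\beta$.

Let $\pm v_j$ be the vertices of the unit ball. Choose rational offsets $o_j$ so that the lines $o_j+\mathbb Rv_j+\mathbb Z^2$ have no triple point; this is an open dense condition. Let $G$ be the union of these lines, and let $d_G$ be its path metric, with lengths measured by $N$.

The crossings are rational points and cut $G$ into *arcs*. For an arc with displacement $z$, condition 2 provides rational numbers $m,n\ge0$ with
$$N(z)=m\alpha+n\beta,\qquad m+n\ge|z|_1.\tag{12}$$
We parametrize arcs by $N$-length $t$. Speeds and lengths of their images are measured in $\ell^1$.

### Step 1. Making the crossings parallel to the axes

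**Lemma 8.** There is $b<\beta$ such that, for all small $\rho>0$, there are a $\mathbb Z^2$-equivariant embedding $\Gamma:G\to\mathbb R^2$ and functions $u_p:\mathbb R^2\to\mathbb R$ with the following properties.

(a) $\Gamma$ fixes the crossings and moves points by at most $2\rho$. Near each crossing its image is a cross parallel to the axes.

(b) Each image arc is monotone, with speed in $[1/b,1/\alpha]$. The speed equals $1/\alpha$ on an initial and a final interval. If $N(z)>\alpha|z|_1$, it is strictly smaller between these intervals.

(c) $u_p$ is $b$-Lipschitz for $\ell^1$, $|u_p(x)-p\cdot x|\le2\beta\rho$, and $U_p:=u_p\circ\Gamma$ is $1$-Lipschitz for $d_G$.

*Proof.* We modify the identity map and the function $p\cdot x$ only in the $\ell^1$-balls of radius $\rho$ about the crossings. Place a crossing at the origin. Listing the less steep line first, its directions are $(1,y_1)$ and $(y_2,1)$, with $-1\le y_1y_2<1$. For $0\le s\le1$ put
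$$d_1(s)=\frac{(1,sy_1)}{1+s|y_1|},\qquad d_2(s)=\frac{(sy_2,1)}{1+s|y_2|},\qquad a_1(s)=a_2(s)=\alpha.$$
Write $d_i=d_i(1)$ and $a_i=N(d_i)\in[\alpha,\beta)$. For $1\le s\le2$ put $d_i(s)=d_i$ and $a_i(s)=\alpha+(s-1)(a_i-\alpha)$. The vectors $d_1(s),d_2(s)$ are always independent.

We claim that there is a Lipschitz path $p(s)\in(-\beta,\beta)^2$ with $p(2)=p$ such that, for $i=1,2$ and all $s$,
$$\begin{cases}p(s)\cdot d_i(s)=\pm a_i(s)&\text{if }p\cdot d_i=\pm a_i,\\ |p(s)\cdot d_i(s)|<a_i(s)&\text{if }|p\cdot d_i|<a_i.\end{cases}\tag{13}$$
On $[1,2]$ we can interpolate linearly, so it suffices to treat $[0,1]$. For fixed $s$ the conditions are convex. A solution extends to nearby $s$ by keeping both products $p(s)\cdot d_i(s)$ constant. By a partition of unity, it is enough to find a solution for each fixed $s\in[0,1]$.

If (13) contains no equation, take $0$. If it contains one equation, say for $i=1$, take $\pm\alpha\operatorname{sgn}d_1(s)$, with the sign function applied coordinatewise. A small perturbation orthogonal to $d_1(s)$ makes the other inequality strict.

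If there are two equations, reflect the coordinates so that both signs are $+$. The first coordinate of the unique solution is
$$p_1(s)=\alpha\,\frac{1+s|y_1|-sy_1(1+s|y_2|)}{1-s^2y_1y_2}.$$
For $y_1\ge0$ it lies in $[0,\alpha]$. For $y_1<0$ it is positive and nondecreasing in $s$. This is clear if $y_1y_2\ge0$. Otherwise it equals $\alpha+2\alpha s|y_1|/(1+s^2|y_1y_2|)$, and $|y_1y_2|\le1$. So for $y_1<0$,
$$p_1(s)\le p_1(1)\le\frac{a_1(1+|y_1|)+a_2|y_1|(1+|y_2|)}{1-y_1y_2}=p_1<\beta.$$
The second coordinate is treated in the same way. This proves the claim.

Let $s(r)$ be $2+\delta\log(r/\rho)$ truncated to $[0,2]$, so that $0\le rs'(r)\le\delta$. Define
$$\Gamma(\pm t\,d_i/a_i)=\pm r\,d_i(s(r))\quad\text{for }t=r\,a_i(s(r)),\qquad u_p(x)=p(s(|x|_1))\cdot x.$$
Take $\delta$ small, independently of $\rho$. The $i$-th coordinate of $r\,d_i(s(r))$ has derivative at least $(1+|y_i|)^{-1}-O(\delta)>0$, and the modulus of the other coordinate is nondecreasing. So the four curves are monotone and $r$ is their arclength. They meet each $\ell^1$-sphere about the crossing in four distinct points. Moreover,
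$$a_i(s)\le dt/dr\le a_i+O(\delta),\qquad \nabla u_p=p(s)+O(\delta),$$
and $dt/dr=\alpha$ where $s<1$.

Along a curve for which (13) is an equation, $u_p=\pm t$. Along any other curve, $|du_p/dr|\le|p(s)\cdot d_i(s)|+O(\delta)<a_i(s)\le dt/dr$. These facts give (a)–(c). ∎

### Step 2. Adjusting the lengths

Fix $b'\in(b,\beta)$ and put $\eta=1-b/b'$. We replace $\Gamma$ by an arbitrarily close equivariant map $\tilde\Gamma$, unchanged near the crossings, such that each image arc

- is locally monotone, has length $m+n$, and has speed at most $1/\alpha$;
- satisfies $|t-t'|\le b'|\tilde\Gamma(t)-\tilde\Gamma(t')|_1$.

By reflection, suppose both coordinates are nondecreasing along the arc, and put $r=x_1+x_2$. Let $X=m+n-|z|_1$. If $X=0$, leave the arc unchanged.

Otherwise, by Lemma 8(b), $t/\alpha-r$ increases strictly along the middle interval, by a total of $E=N(z)/\alpha-|z|_1\ge X$. Divide that interval into $k$ pieces, each with increase $E/k$. Their diameters tend to zero as $k\to\infty$.

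Consider a piece with displacement $(\xi_1,\xi_2)$, and put $\xi=\xi_1+\xi_2$ and $\mu=X/(2k)$. Its duration is $\alpha(\xi+E/k)\le b\xi$. For positive $\mu_1,\mu_2$ with sum $\mu$, set
$$s_i=(1-\eta)\xi\mu_i/\mu,\qquad g_1=(s_1+\mu_1,-\mu_1),\qquad g_2=(-\mu_2,s_2+\mu_2).$$
The coordinates of $g_1+g_2$ sum to $(1-\eta)\xi$, and the first ranges over $(-\mu,(1-\eta)\xi+\mu)$. We can therefore choose rational $\mu_1,\mu_2$ so that
$$(\xi_1,\xi_2)-g_1-g_2=(2l_1,2l_2)\quad\text{with }l_1,l_2>0.$$
Replace the piece by the polygonal curve with successive sides
$$l_1e_1,\quad g_1,\quad l_1e_1,\quad l_2e_2,\quad g_2,\quad l_2e_2,$$
traversed at constant speed in the same time. The resulting arc is locally monotone. The new piece has length $\xi+X/k$, so its speed is at most $1/\alpha$. On each side $r$ increases, and $dt/dr\le b/(1-\eta)=b'$. This gives the listed properties.

For large $k$, the map $\tilde\Gamma$ is an embedding, and
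$$|U_p(a)-U_p(a')|\le b'|\tilde\Gamma(a)-\tilde\Gamma(a')|_1\qquad(a,a'\in G).\tag{14}$$
Indeed, if $d_G(a,a')$ is below a fixed threshold, the two points lie on one arc or on one straight cross. Then $d_G(a,a')\le b'|\tilde\Gamma(a)-\tilde\Gamma(a')|_1$. For all other pairs, $|\Gamma(a)-\Gamma(a')|_1$ is bounded below, and we use Lemma 8(c), $b<b'$ and uniform closeness. Fix such a $\tilde\Gamma$ within distance $\rho/2$ of $\Gamma$.

### Step 3. Passing to the lattice

Take $T$ large and divisible by the denominators of the finitely many rational data. Constants in this step may depend on $\tilde\Gamma$ but not on $T$.

Round each arc of $T\tilde\Gamma$. Its endpoints are lattice points, and its backward movements have integer extents $T\mu_i$. So the rounded path has exactly $T(m+n)$ edges. Its $k$-th vertex lies within $O(1)$ of the point of arclength $k$.

Since $\tilde\Gamma$ is an equivariant embedding with locally monotone arcs and straight crosses, the following holds for each fixed $R$ and all large $T$:

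> (M) Two vertices of the rounded arcs at distance at most $R$ are joined, along these arcs, by a monotone path.

Indeed, the corresponding points of $G$ are at distance $o(1)$, so they lie on a monotone subarc or on a straight cross. In particular, the rounded arcs are simple and meet only at their endpoints. Call their union the *network*.

Let $t(l)$ be the parameter at arclength $l$ along an arc of $\tilde\Gamma$, so that $\alpha\le t'(l)\le b'$. Give the first $k$ edges of the rounded arc the total weight
$$W_k=\alpha k+\kappa\left\lfloor\frac{T\,t(k/T)-\alpha k}{\kappa}\right\rfloor.$$
Each edge then weighs $\alpha$ or $\beta$. By (12), the whole arc weighs exactly $TN(z)$.

For its $k$-th vertex $x$, let $a(x)\in G$ be the point of the arc with parameter $W_k/T$, and put $f_p(x)=TU_p(a(x))$. Then $|x-T\tilde\Gamma(a(x))|_1=O(1)$. By Lemma 8(c), $|f_p(x)-f_p(y)|\le w(xy)$ on network edges. For large $T$ and all network vertices $x,y$, we also have
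$$|f_p(x)-p\cdot x|\le3\beta\rho T,\qquad |f_p(x)-f_p(y)|\le\beta|x-y|_1.\tag{15}$$
The first bound follows from Lemma 8(c). The second follows from (14) and $b'<\beta$ when $|x-y|_1$ exceeds a constant, and from (M) otherwise.

### Step 4. Filling the complement

Choose $c_i'\in(h_i,c_i)$ with $(c_i'-\alpha)/\kappa$ rational. This choice is made before those of $\rho$ and $T$, and these two numbers are included in the rational data. Put $\rho'=7\beta\rho/\min_i(c_i'-h_i)$.

Give weight $\beta$ to each non-network edge with an endpoint within distance $\rho'T$ of the network. Give the remaining edges their weights in $w^{c'}$.

Consider a path between network vertices $x$ and $y$ that uses no network edge. If $|x-y|_1\le\rho'T$, its first $|x-y|_1$ edges have weight $\beta$. Otherwise, by (1), its cost is at least
$$|x-y|_{c'}-2\kappa\ge|p\cdot(x-y)|+7\beta\rho T-2\kappa.$$
In both cases (15) shows that, for large $T$, the cost is at least $|f_p(x)-f_p(y)|$.

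Concatenating such paths with network edges gives $d_w(x,y)\ge|f_p(x)-f_p(y)|$ for all network vertices. Hence $\|\cdot\|_w\ge N$. Following the network along a line of $G$ gives $\|v_j\|_w\le1$. Thus $\|\cdot\|_w=N$.

The proportion of edges on which $w\ne w^{c'}$ is $O(\rho+\rho')+o(1)$, with an implied constant depending only on $G$. Choosing $\rho$ small and then $T$ large, we obtain $\theta_i(w)<\theta_i$. The network has $O(T)$ edges on the torus, and $\theta_i<1$. We can therefore raise non-network edges to $\beta$ until exactly $\theta_iT^2$ edges in direction $e_i$ have weight $\beta$. This does not change the norm. ∎

## 6. Proof of Theorem 3

Let $K$ be the dual ball of $\varphi$, and write $\langle\cdot\rangle$ for the mean over a period. A *flow* is a function $\sigma$ on bonds such that
$$\sum_\xi\big(\sigma(x,\xi)-\sigma(x-\xi,\xi)\big)=0\quad\text{for all }x.$$
The *mean vector* of a periodic flow is $\sum_\xi\langle\sigma(\cdot,\xi)\rangle\xi$.

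A *stage* consists of a mixture $w$ and flows $\sigma^p$, $p\in K$, all with a common period. We require that $\sigma^p$ have mean vector $p$, and that $|\sigma^p|\le w-\eta$ for some $\eta>0$ independent of $p$.

### The initial stage

Suppose the numbers $(q_\xi-\alpha_\xi)/(\beta_\xi-\alpha_\xi)$ are rational and lie in $[0,1]$. There is a periodic mixture $w^q$ with mean weights $q_\xi$ and $w^q(x+\xi,\xi)=w^q(x,\xi)$. To construct it, let $w^q(x,\xi)$ depend periodically on the product of $x$ with a primitive integer vector orthogonal to $\xi$.

For constants $t_\xi$, the function $t_\xi w^q(x,\xi)$ is a flow with mean vector $\sum_\xi t_\xi q_\xi\xi$. For $|t_\xi|\le1$ these vectors fill the convex body with support function $\psi_q$. Choose $q_\xi<c_\xi$ with $\varphi<\psi_q$ on the sphere. This gives an initial stage $w_0$, whose fractions of $\beta_\xi$-bonds are less than $\theta_\xi$.

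### Inserting one family of planes

**Lemma 9.** Given a stage $(w,\sigma^p)$, a primitive $z\in\mathbb Z^d$ and $\varepsilon,\delta>0$, there are a stage $(w',\sigma'^p)$ and a set $D$ of bonds with the following properties. Both have period $L$, a proper multiple of the old period. The set $D$ consists of the bonds cut by the planes $z\cdot x\in k_0+\frac12+L\mathbb Z$ for some integer $k_0$, and
$$L\sum_\xi\langle (w'1_D)(\cdot,\xi)\rangle\le\varphi(z)+\varepsilon.\tag{16}$$
For every $\xi$ and $p$, the means of $1_D$, $1_{\{w'\ne w\}}$ and $|\sigma'^p-\sigma^p|$ over the bonds $(\cdot,\xi)$ are at most $\delta$.

*Proof.* Choose $q$ as above with $\varphi(z)<\psi_q(z)<\varphi(z)+\varepsilon$, and put
$$\tau^p(x,\xi)=\frac{p\cdot z}{\psi_q(z)}\operatorname{sgn}(\xi\cdot z)\,w^q(x,\xi).$$
After decreasing $\eta$, we have $|\tau^p|\le w^q-\eta$. Let $T$ be a common period of the stage and $w^q$. The flow $\zeta=\tau^p-\sigma^p$ has mean vector orthogonal to $z$.

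Work on the cylinder $\mathbb Z^d/T(\mathbb Z^d\cap z^\perp)$, whose levels $\{z\cdot x=k\}$ are finite. The flux of $\zeta$ across the plane $z\cdot x=k+\frac12$ does not depend on $k$. Averaging over $k$ shows that it is zero.

For large $k$, the divergence of $1_{[-k,k]}(z\cdot x)\zeta(x,\xi)$ is therefore supported within a bounded distance of the levels $\pm k$, and it has total zero near each of them. We cancel it along nearest-neighbour paths of bounded length in the cylinder. The correction is bounded and supported within a bounded distance of these two levels, uniformly in $k$ and $p$.

Average this construction over $r\le k<2r$, for a large integer $r$. We obtain a flow $\chi\zeta+\varrho$ supported in $|z\cdot x|\le3r$, where
$$\chi=\min\{1,(2-|z\cdot x|/r)^+\},\qquad|\varrho|\le C/r.$$
Define $w'=w^q$ for $|z\cdot x|\le r$, $w'=\beta_\xi$ for $r<|z\cdot x|\le2r$, and $w'=w$ elsewhere. For large $r$,
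$$|\sigma^p+\chi\zeta+\varrho|\le(1-\chi)|\sigma^p|+\chi|\tau^p|+C/r\le w'-\eta/2.$$

Repeat this modification around all levels in $L\mathbb Z$, using translations in $T\mathbb Z^d$, where $L>6r$ is a large multiple of $T$. The result is $L$-periodic, and the mean vectors have changed by $O(r/L)$. Restore them by adding constant flows of size $O(r/L)$ on nearest-neighbour bonds. For large $L$ this gives a stage satisfying the smallness conditions.

Finally, take $r>T+\max_\xi|z\cdot\xi|$. Then $w'=w^q$ on $D$ for $0\le k_0<T$. The average over these $k_0$ of the left side of (16) is $\psi_q(z)$, so one of them satisfies (16). ∎

### The limit mixture

Let $(z_n)$ list every primitive vector infinitely often. Starting from $w_0$, of period $L_0$, apply Lemma 9 successively with
$$z=z_n,\qquad\varepsilon=1/n,\qquad\delta=\delta_02^{-n}/L_{n-1},$$
where $\delta_0>0$ is small. This produces $w_n$, $\sigma_n^p$, $D_n$ and $L_n$.

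Give $\Omega=\varprojlim\mathbb Z^d/L_n\mathbb Z^d$ its Haar probability measure. It is atomless, and the translation action of $\mathbb Z^d$ is ergodic. Shifting by a point of $\Omega$ turns all our periodic objects into stationary random fields.

The changes between stages are summable in $L^1$. Thus $w_n\to w$ almost surely, and for each $p$, $\sigma_n^p\to\sigma^p$ almost surely and in $L^1$. The limit $\sigma^p$ is a stationary flow with mean vector $p$ and $|\sigma^p|\le w$. The changes after stage $n$ have probability at most $\delta_02^{-n}/L_n$ on each bond. So (16) yields
$$L_n\sum_\xi\mathbb E\,(w1_{D_n})(0,\xi)\le\varphi(z_n)+1/n+C2^{-n}.\tag{17}$$

For small $\delta_0$ we have $\mathbb P(w(0,\xi)=\beta_\xi)<\theta_\xi$ and $\mathbb P((0,\xi)\in\bigcup_nD_n)<1-\theta_\xi$. Since $\Omega$ is atomless, we can raise $w(0,\xi)$ on a measurable set where $(0,\xi)\notin\bigcup_nD_n$, so that the first probability becomes exactly $\theta_\xi$. Extend this change by stationarity. It preserves (17) and $|\sigma^p|\le w$.

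### Its surface tension

For a bounded stationary field $f$, the ergodic theorem gives, almost surely, $R^{-d}\sum_{x\in RA}f(x)\to|A|\,\mathbb Ef$ for all bounded convex sets $A$. Fix a realization for which this holds for all the fields $w1_{D_n}$, and for $\sigma^p$ with $p$ in a countable dense subset of $K$.

*Lower bound.* Let $u$ be a competitor for $m_R(w,\nu)$. For small $\delta>0$, let $v$ be $x\cdot\nu/(\delta R)$ truncated to $[0,1]$. Test the divergence equation of $\sigma^p$ against $(u-v)1_{B_R}$. With sums over the bonds having an endpoint in $B_R$, we get for large $R$
$$\sum w|\nabla u|\ge\sum\sigma^p\nabla u\ge\sum\sigma^p\nabla v-C\delta R^{d-1}.$$
By the ergodic theorem, the last sum is $\omega_{d-1}R^{d-1}(p\cdot\nu+O(\delta)+o(1))$. Letting $\delta\to0$ and taking the supremum over $p$ gives $\liminf_R m_R(w,\nu)\ge\varphi(\nu)$.

*Upper bound.* Let $\nu=z_n/|z_n|$. The slab $0<x\cdot\nu<\delta R$ contains $\delta R|z_n|/L_n+O(1)$ planes of the $n$-th family. By (17) and the ergodic theorem, one of them cuts in $B_R$ a total weight at most
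$$\omega_{d-1}R^{d-1}\big(\varphi(\nu)+1/n+C2^{-n}+o(1)\big).$$
Using this plane as the interface inside $B_R$ costs an additional $O(\delta R^{d-1})$ at the boundary. Each primitive vector occurs infinitely often, so $\limsup_Rm_R(w,\nu)\le\varphi(\nu)$ in every rational direction.

Changing the boundary datum gives $|m_R(w,\nu)-m_R(w,\nu')|\le C|\nu-\nu'|+o(1)$. The upper bound therefore holds in every direction. ∎

## References

1. A. Braides, *Optimal bounds for periodic mixtures of ferromagnetic interactions*, arXiv:1406.7152.
2. A. Braides, L. Kreutz, *Optimal bounds for periodic mixtures of nearest-neighbour ferromagnetic interactions*, Rend. Lincei Mat. Appl. 28 (2017), 103–117.
3. A. Braides, L. Kreutz, *Design of lattice surface energies*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1610.06455.
4. A. Chambolle, L. Kreutz, *Crystallinity of the homogenized energy density of periodic lattice systems*, arXiv:2106.08111.
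5. O. Häggström, R. Meester, *Asymptotic shapes for stationary first passage percolation*, Ann. Probab. 23 (1995), 1511–1522.
6. I. Babenko, F. Balacheff, *Sur la forme de la boule unité de la norme stable unidimensionnelle*, arXiv:math/0502454.
7. W. Jing, H. V. Tran, Y. Yu, *Effective fronts of polygon shapes in two dimensions*, SIAM J. Math. Anal. 55 (2023).
8. J. Pach, G. Tardos, *Cutting a convex body into fat parts and approximating Euclidean distance by graph distances*, arXiv:2609.20702.
9. G. A. Hedlund, *Geodesics on a two-dimensional Riemannian manifold with periodic coefficients*, Ann. of Math. 33 (1932), 719–739.
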